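\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
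\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Multiple embeddings of discrete series into principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a discrete series representation of a real reductive group can embed into a single principal series in several linearly independent ways. The number of such embeddings is bounded on a family of simple linear groups with discrete series if and only if the real rank is bounded on that family. Its maximum grows at least exponentially with the real rank, and the value two occurs for a spherical principal series of $U(4,4)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the identity component of the group of real points of a connected reductive algebraic group. Choose a Cartan involution $\theta$ and put $K=G^{\theta}$. Real Lie algebras will carry a subscript $0$, which we drop upon complexification. By a representation we mean a Harish-Chandra module, and $\Hom_G$ stands for homomorphisms of $(\fg,K)$-modules.

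Let $P=MAN$ be a minimal parabolic subgroup, so that $r=\dim A$ is the real rank of $G$. The \emph{principal series} are the representations
\[
I(\sigma):=\Ind_P^G\sigma ,
\]
where $\sigma$ is an irreducible finite dimensional representation of $MA$. Induction is always \textbf{unnormalized}. Casselman's subrepresentation theorem \cite{CM} says that every irreducible representation $\pi$ embeds into some $I(\sigma)$. The \emph{embedding problem} asks for the numbers
\begin{equation}
m(\pi,\sigma):=\dim\Hom_G(\pi,I(\sigma)).
\end{equation}
Its classical case is that of the discrete series, which exist precisely when $G$ has a compact Cartan subgroup. For such $G$ we define
\begin{equation}
m(G):=\sup\{m(\pi,\sigma)\mid \pi\text{ in the discrete series},\ \sigma \text{ arbitrary}\}.
\end{equation}

Explicit maps between discrete series and principal series were constructed by Knapp and Wallach \cite{KW} using Szeg\H{o} kernels, and by Matsuki and Oshima \cite{MO} using orbits on the flag variety. All embeddings have been determined in real rank one \cite{Bal,Col}, for $SU(2,2)$ \cite{Yam}, and for split $G_2$ \cite{YY}. If $G$ is quasi-split and $\pi$ is generic then $m(\pi,\sigma)\le1$, because the Whittaker functor is exact and takes one-dimensional values on principal series \cite{Kos,CHM}.

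These results leave open a basic qualitative question: is an embedding of a discrete series into a given principal series unique up to a scalar, and if not, is $m(G)$ bounded independently of $G$? We know of no example in the literature with $m(G)>1$. Here we answer both questions negatively, and we find the exact condition for boundedness.

\subsection{Main results}

\begin{introthm}\label{thm:Main}
There is a function $C(r)$ with the following property. If $\fg_0$ is simple of real rank $r\ge1$ and $G$ has discrete series, then
\[
2^{\lfloor (r-1)/8\rfloor}\le m(G)\le C(r).
\]
In particular, $m(G)$ is bounded on a family of such groups if and only if the real rank is.
\end{introthm}

We deduce this in \S\ref{subsec:PfThms} from the three theorems below. The lower bound starts from one explicit example. Realize $U(4,4)$ by the Hermitian form whose matrix has ones on the antidiagonal and zeros elsewhere. Take for $P$ the subgroup of upper triangular matrices, so that
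\[
MA=\{\diag(z_1,z_2,z_3,z_4,\bar z_4^{-1},\bar z_3^{-1},\bar z_2^{-1},\bar z_1^{-1})\}\cong(\C^\times)^4 .
\]

\begin{introthm}\label{thm:U44}
Let $\pi$ be the discrete series representation of $U(4,4)$ with Harish-Chandra parameter
$\frac12(5,3,-1,-7\,;\,7,1,-3,-5)$, and let
\[
\sigma=|z_1|^{10}|z_2|^{12}|z_3|^{4}|z_4|^{6}.
\]
Then $m(\pi,\sigma)=2$.
\end{introthm}

In normalized terms $I(\sigma)$ is the spherical principal series with parameter $(3,7,1,5)$, where the half sum of the positive restricted roots is $(7,5,3,1)$.

We then show that embeddings pass from suitable $\theta$-stable Levi subgroups to $G$. Using Levi subgroups with many factors $U(4,4)$ we reach all the classical series.

\begin{introthm}\label{thm:Class}
Let $r$ be the real rank of $G$.
\begin{enumerate}[(a)]
\item If $\fg_0$ is $\mathfrak{su}(p,q)$, $\mathfrak{sp}(p,q)$ or $\mathfrak{so}^*(2n)$ then $m(G)\ge 2^{\lfloor r/4\rfloor}$.
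\item If $\fg_0$ is $\mathfrak{sp}(2n,\R)$, or $\mathfrak{so}(p,q)$ with $pq$ even, then $m(G)\ge 2^{\lfloor r/8\rfloor}$.
\end{enumerate}
\end{introthm}

The upper bound in Theorem \ref{thm:Main} is not special to discrete series.

\begin{introthm}\label{thm:Length}
There is a function $C(r)$ such that if $\fg_0$ is simple of real rank $r$ then every principal series of $G$ has length at most $C(r)$.
\end{introthm}

For a fixed group such a bound is well known, and for $r=1$ the composition series are known explicitly (see \cite{Col}). The content of Theorem \ref{thm:Length} is that the bound for $\mathfrak{su}(p,r)$, $\mathfrak{so}(p,r)$ and $\mathfrak{sp}(p,r)$ does not depend on $p$.

We do not solve the embedding problem in the sense of listing all the numbers $m(\pi,\sigma)$, and we do not claim that $U(4,4)$ is the smallest group with $m(G)>1$. Nor do we find the true growth rate of $m(G)$: our upper bound satisfies only $\log\log C(r)=O(r\log r)$.

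\begin{remark*}
For a $p$-adic group the length of a principal series is at most the order of the relative Weyl group, by the geometric lemma of \cite{BZ}. That bound fails already for $SL_2(\R)$. Theorem \ref{thm:Length} shows that for simple real groups the length is nevertheless controlled by the relative rank alone.
\end{remark*}

\subsection{Structure of the paper}

Section \ref{sec:Prel} collects the known results that we use. In particular we recall how localization expresses a weight space of $\pi/\fn\pi$ as a cohomology group with compact supports of the intersection of a closed $K_{\C}$-orbit with a Schubert cell.

Section \ref{sec:U44} contains the proof of Theorem \ref{thm:U44}. We choose the orbit and the cell so that their intersection, apart from a divisor that does not contribute, is the complement of two quadrics in $\C^6$. The middle cohomology of this complement is two-dimensional.

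Theorems \ref{thm:Class} and \ref{thm:Main} are proved in section \ref{sec:Class}. Given a $\theta$-stable Levi subgroup $L$, we find a Borel subalgebra of $\fg$ for which the intersections attached to $G$ and to $L$ are the same variety. This Borel subalgebra need not lie in $\fp$, so we first obtain maps into a representation induced from a larger parabolic subgroup. We then embed the latter into a principal series.

Section \ref{sec:Length} is devoted to Theorem \ref{thm:Length} and does not depend on sections \ref{sec:U44} and \ref{sec:Class}. The Casselman-Jacquet functor reduces the theorem to a statement on generalized Verma modules. Branching rules bound the number of their distinct composition factors, and Jantzen's sum formula then bounds the multiplicities.

\section{Preliminaries}\label{sec:Prel}

\subsection{Frobenius reciprocity}

\begin{theorem}[{Casselman, see \cite[\S3.8]{Wal}, \cite{HS}}]\label{thm:Frob}
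Let $P_1=G_1N_1$ be a parabolic subgroup of $G$ with $\theta$-stable Levi factor $G_1$.
\begin{enumerate}[(a)]
\item \label{it:Frob} For representations $\pi$ of $G$ and $\delta$ of $G_1$ we have
$\Hom_G(\pi,\Ind_{P_1}^G\delta)\cong\Hom_{G_1}(\pi/\fn_1\pi,\delta)$.
\item \label{it:Sub} Every irreducible representation of $G_1$ embeds into a principal series of $G_1$.
\end{enumerate}
\end{theorem}

\subsection{Discrete series and Schubert cells}\label{subsec:Cells}

Assume that $G$ has a compact Cartan subgroup, and let $X$ be the variety of Borel subalgebras of $\fg$. For $\fb\in X$ we write $\fn_{\fb}$ for its nilradical and $N_{\fb}$ for the corresponding complex unipotent group. Once a Cartan subalgebra of $\fb$ is chosen, $\rho(\fb)$ denotes the half sum of its roots in $\fn_{\fb}$.

The closed $K_{\C}$-orbits on $X$ are the orbits of $\theta$-stable Borel subalgebras. For such an orbit $i:Q\to X$ put
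\[
\pi_Q:=\Gamma(X,i_+\mathcal O_Q),
\]
where $i_+$ is the direct image of $D$-modules. The $\pi_Q$ are exactly the discrete series with the infinitesimal character of the trivial representation. If $\fb_Q\in Q$ contains a compact Cartan subalgebra then $\pi_Q$ has Harish-Chandra parameter $-\rho(\fb_Q)$. We refer to \cite{MR} for these facts.

Let $\fb$ be \emph{any} Borel subalgebra and $\fh\subset\fb$ a Cartan subalgebra. The $N_{\fb}$-orbits on $X$ are the Schubert cells $C=N_{\fb}\cdot\fb'$, where $\fb'$ runs over the Borel subalgebras containing $\fh$. The next proposition is an instance of the geometric description of $\fn$-homology due to Beilinson and Bernstein \cite{BB2}; see also \cite{HT,Bra,MR}. We give the argument in order to fix the degree and the weight.

\begin{proposition}\label{prop:Geom}
The action of $\fh$ on $\pi_Q/\fn_{\fb}\pi_Q$ is semisimple, with weights of the form $\mu=\rho(\fb)-\rho(\fb')$. For $C=N_{\fb}\cdot\fb'$ and $d=\dim Q+\dim C-\dim X$ we have
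\[
\dim(\pi_Q/\fn_{\fb}\pi_Q)_{\mu}=\dim H^d_c(Q\cap C,\C).
\]
\end{proposition}

\begin{proof}
Put $n=\dim X=\dim\fn_{\fb}$. By Poincar\'e duality for $\fn_{\fb}$ we have
\begin{equation}\label{=PD}
\pi_Q/\fn_{\fb}\pi_Q\cong H^n(\fn_{\fb},\pi_Q)\otimes\C_{2\rho(\fb)}.
\end{equation}

Let $U_0$ be the quotient of $U(\fg)$ by the ideal generated by the central elements that kill the trivial representation. A basis of $\fn_{\fb}$ and the basic invariants form a regular sequence in $S(\fg)$, since their common zero set is $\fb^{\perp}$. Hence $S(\fg)$ is free over the subalgebra they generate, and so $U_0$ is a free right $U(\fn_{\fb})$-module. Injective $U_0$-modules are therefore injective over $U(\fn_{\fb})$, and
\[
H^n(\fn_{\fb},\pi_Q)\cong\Ext^n_{U_0}(U_0/U_0\fn_{\fb},\pi_Q).
\]
This is an isomorphism of $\fh$-modules, where $\fh$ acts on $U_0/U_0\fn_{\fb}$ by right multiplication. The infinitesimal character is regular, so by the Harish-Chandra isomorphism $U_0/U_0\fn_{\fb}$ is the direct sum of the Verma modules $\Delta_{\fb'}$ with $\fb$-highest weights $-\rho(\fb')-\rho(\fb)$. On each summand the right action of $\fh$ is given by the highest weight. Together with \eqref{=PD} this proves the first assertion, and gives
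\[
(\pi_Q/\fn_{\fb}\pi_Q)_{\mu}\cong\Ext^n_{U_0}(\Delta_{\fb'},\pi_Q).
\]

We now apply localization \cite{BB1} and the Riemann-Hilbert correspondence. They take $\pi_Q$ to $i_*\C_Q[\dim Q]$ and $\Delta_{\fb'}$ to $j_!\C_C[\dim C]$, where $j:C\to X$ is the inclusion, and they identify $\Ext$ groups with morphisms in the constructible derived category (see \cite[\S\S1.5, 7.2, 11.2, 12.3]{HTT}). The dualizing complex of $Q$ is $\omega_Q=\C_Q[2\dim Q]$. By adjunction and Verdier duality we get
\[
\Ext^n_{U_0}(\Delta_{\fb'},\pi_Q)\cong\Hom(i^*j_!\C_C,\omega_Q[-d])\cong H^d_c(Q\cap C,\C)^*. \qedhere
\]
\end{proof}

From now on all cohomology has complex coefficients.

\subsection{The Casselman-Jacquet functor}

For a representation $\pi$ let $J(\pi)$ be the $\fg$-module of $\fa$-finite vectors in $\varprojlim\pi/\fn^k\pi$. Let $\bar\fp$ be the opposite of $\fp$, let $W_{\fa}$ be the restricted Weyl group, and let $\rho_{\fa}$ be the half sum of the weights of $\fa$ on $\fn$.

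\begin{theorem}\label{thm:Jac}
\leavevmode
\begin{enumerate}[(a)]
\item The functor $J$ is exact. If $\pi\ne0$ then $J(\pi)$ is a non-zero $\fg$-module of finite length.
\item The module $J(I(\sigma))$ has the same composition factors, with multiplicities, as
\[
\bigoplus_{w\in W_{\fa}}U(\fg)\otimes_{U(\bar\fp)}\sigma_w,\qquad \sigma_w:=w(\sigma\otimes e^{-\rho_{\fa}})\otimes e^{\rho_{\fa}}.
\]
\end{enumerate}
\end{theorem}

Part (a) is due to Casselman \cite{Cas}; see \cite[Chapter 4]{Wal}. Part (b) is Osborne's character formula combined with the formula for an induced character; both are proved in \cite{HS}.

If $G$ is semisimple then $M$ is generated by its identity component and its center \cite[Theorem 7.53]{Kna}. Hence each $\sigma_w$ is irreducible over $\fm+\fa$.

\subsection{Generalized Verma modules}\label{subsec:Verma}

Let $\fr=\fl+\fv$ be a standard parabolic subalgebra of a complex reductive Lie algebra $\fg$, with nilradical $\fv$. Let $W_{\fl}\subset W$ be the Weyl groups, and $\rho$ the half sum of the positive roots. We call a weight $\lambda$ \emph{$\fl$-dominant} if $\langle\lambda,\alpha^\vee\rangle\in\Z_{>0}$ for all positive roots $\alpha$ of $\fl$. In this case let $F_\lambda$ be the simple $\fl$-module of highest weight $\lambda-\rho$, let $\sM(\lambda)=U(\fg)\otimes_{U(\fr)}F_\lambda$, and let $\sL(\lambda)$ be the simple quotient of $\sM(\lambda)$.

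Let $\Omega(\lambda)$ be the set of $\fl$-dominant weights in $W\lambda$ that are congruent to $\lambda$ modulo the root lattice. Every composition factor of $\sM(\lambda)$ is some $\sL(\nu)$ with $\nu\in\Omega(\lambda)$.

Let $R(\lambda)$ be the set of roots $\beta$ of $\fv$ such that $\langle\lambda,\beta^\vee\rangle\in\Z_{>0}$ and $s_\beta\lambda$ has an $\fl$-dominant $W_{\fl}$-conjugate. We denote this conjugate by $\lambda^\beta$. It lies in $\Omega(\lambda)$.

\begin{theorem}[Jantzen]\label{thm:Jan}
\leavevmode
\begin{enumerate}[(a)]
\item \label{it:Sum} There is a finite filtration $\sM(\lambda)\supset\sM^1\supset\sM^2\supset\cdots$ with $\sM(\lambda)/\sM^1=\sL(\lambda)$ such that, in the Grothendieck group,
\[
\sum_{i>0}[\sM^i]=\sum_{\beta\in R(\lambda)}\pm[\sM(\lambda^\beta)].
\]
\item \label{it:Trans} Suppose that $\tilde\lambda-\lambda$ is integral, and that $\langle\tilde\lambda,\alpha^\vee\rangle$ has the same sign (positive, zero or negative) as $\langle\lambda,\alpha^\vee\rangle$ for every root $\alpha$ for which these numbers are integers. Then $\sM(\tilde\lambda)$ and $\sM(\lambda)$ have the same length.
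\end{enumerate}
\end{theorem}

Part \eqref{it:Sum} is the sum formula of \cite{Jan}. Part \eqref{it:Trans} is the translation principle \cite[\S\S7.6--7.8]{Hum}: the translation functor is an equivalence of blocks that matches Verma modules, and hence matches their alternating sums $[\sM(\lambda)]$ and $[\sM(\tilde\lambda)]$.

\section{Proof of Theorem \ref{thm:U44}}\label{sec:U44}
\setcounter{lemma}{0}

Let $V=\C^4$ with its standard basis $e_1,\dots,e_4$. Let $G$ be the unitary group of the form $|v|^2-|w|^2$ on $V\times V$, so that $K_{\C}=GL(V)\times GL(V)$. Put
\[
f_j=(e_{5-j},e_{5-j}),\qquad f_{4+j}=(e_j,-e_j)\qquad(1\le j\le4).
\]
In the basis $f_1,\dots,f_8$ the form is twice the antidiagonal one, and we take $P$ and $MA$ as in the introduction. Thus $\fb:=\fp$ is a Borel subalgebra, and $\fh:=\fm+\fa$ is the diagonal Cartan subalgebra.

We view $X$ as the variety of complete flags $E_\bullet$ in $V\times V$. Let $Q$ consist of the flags
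\begin{equation}\label{=Q}
\begin{gathered}
E_1=V_1^+\times0,\quad E_2=V_1^+\times V_1^-,\quad E_3=V_1^+\times V_2^-,\quad E_4=V_2^+\times V_2^-,\\
E_5=V_2^+\times V_3^-,\quad E_6=V_3^+\times V_3^-,\quad E_7=V\times V_3^-,
\end{gathered}
\end{equation}
where $V^+_\bullet$ and $V^-_\bullet$ are complete flags in $V$. This is a closed $K_{\C}$-orbit of dimension $12$. The first factor grows at steps $1,4,6,7$ and the second at steps $2,3,5,8$. The coordinate of $-\rho(\fb_Q)$ at step $k$ is $(2k-9)/2$, so $\pi_Q$ is the representation $\pi$ of Theorem \ref{thm:U44}.

Let $\fb'$ be the stabilizer of the flag defined by the ordered basis
\begin{equation}\label{=w}
(f_7,f_5,f_8,f_6,f_3,f_1,f_4,f_2).
\end{equation}
Put $C=N_{\fb}\cdot\fb'$ and $Y=Q\cap C$. The theorem rests on two lemmas, whose proofs occupy \S\S\ref{subsec:PfY} and \ref{subsec:PfCoh}.

\begin{lemma}\label{lem:Y}
The variety $Y$ has an open subset $Y^\circ$ isomorphic to
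\[
\{(a_1,a_2,b_1,b_2,c_1,c_2)\in\C^6\mid(1+a_1a_2-c_1c_2)(1+b_1b_2-c_1c_2)\ne0\},
\]
whose complement $Y'$ is a locally trivial fibration over $\C^\times$ with fiber $\C^4$.
\end{lemma}

\begin{lemma}\label{lem:Coh}
We have $\dim H^6_c(Y^\circ)=2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:U44}]
The permutation \eqref{=w} has $22$ inversions. Hence $\dim C=22$, and the degree in Proposition \ref{prop:Geom} is $d=12+22-28=6$.

The $j$-th coordinate of $\mu=\rho(\fb)-\rho(\fb')$ is the position of $f_j$ in \eqref{=w} minus $j$. Thus
\[
\mu=(5,6,2,3,-3,-2,-6,-5),
\]
which is the differential of $\sigma$. Since $MA$ is connected, Theorem \ref{thm:Frob}\eqref{it:Frob} and Proposition \ref{prop:Geom} give $m(\pi,\sigma)=\dim H^6_c(Y)$.

By Lemma \ref{lem:Y} we have $H^i_c(Y')=0$ for $i\le8$. Therefore $H^6_c(Y)\cong H^6_c(Y^\circ)$, and Lemma \ref{lem:Coh} completes the proof.
\end{proof}

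\subsection{Proof of Lemma \ref{lem:Y}}\label{subsec:PfY}

Let $D=\langle f_1,\dots,f_4\rangle$ be the diagonal of $V\times V$. We identify $D$ with $V$ by the first projection, and $(V\times V)/D$ with $V$ by $(v,w)\mapsto v-w$. A flag $E_\bullet$ with $E_4\cap D=0$ is the same as a triple consisting of the complement $E_4$ to $D$ and two complete flags in $V$:
\[
S_i=(E_i+D)/D,\qquad S'_i=E_{4+i}\cap D .
\]
The group $N_{\fb}$ acts on $S_\bullet$ through the upper unitriangular matrices, and independently on $S'_\bullet$ through the lower unitriangular matrices. The kernel of these two actions is simply transitive on the complements to $D$.

For the flag \eqref{=w}, the flags $S_\bullet$ and $S'_\bullet$ are given by the ordered bases $(e_3,e_1,e_4,e_2)$ and $(e_2,e_4,e_1,e_3)$. Hence $C$ consists of the flags with $E_4\cap D=0$ and
\begin{equation}\label{=cells}
S_\bullet=(\C x,\ \C x+\C e_1,\ \ker\xi),\qquad S'_\bullet=(\C x',\ \C x'+\C e_4,\ \ker\xi'),
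\end{equation}
where the vectors $x,x'$ and the covectors $\xi,\xi'$ have the form
\[
x=(a_1,c_1,1,0),\quad \xi=(0,1,-c_1,b_1),\quad x'=(0,1,c_2,b_2),\quad \xi'=(a_2,-c_2,1,0).
\]
The six parameters are arbitrary and are determined by the flags. We have $\xi(x)=\xi'(x')=0$ and
\begin{equation}\label{=pair}
\xi'(x)=1+a_1a_2-c_1c_2,\qquad \xi(x')=1+b_1b_2-c_1c_2 .
\end{equation}

For a flag \eqref{=Q}, the condition $E_4\cap D=0$ means $V=V_2^+\oplus V_2^-$, and then
\[
S_\bullet=(V_1^+,\ V_1^++V_1^-,\ V_1^++V_2^-),\qquad S'_\bullet=(V_2^+\cap V_3^-,\ V_3^+\cap V_3^-,\ V_3^-).
\]
Thus a point of $Y$ gives a point of $\C^6$ and two planes $V_2^\pm$ such that
\begin{equation}\label{=Y}
V=V_2^+\oplus V_2^-,\qquad x,x'\in V_2^+,\qquad V_2^-\subset\ker\xi\cap\ker\xi'.
\end{equation}
Conversely, \eqref{=Y} implies $S_3=S_1\oplus V_2^-$ and $S'_3=S'_1\oplus V_2^-$. It follows that these data come from exactly one point of $Y$, namely
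\[
V_1^+=S_1,\qquad V_1^-=S_2\cap V_2^-,\qquad V_3^+=V_2^++S'_2,\qquad V_3^-=S'_3 .
\]
So $Y$ is the variety defined by \eqref{=Y}. Let $Y^\circ$ be the open subset where $x$ and $x'$ are linearly independent.

On $Y^\circ$ we have $V_2^+=\langle x,x'\rangle$. The covectors $\xi,\xi'$ are non-zero and vanish on $V_2^-$, so neither vanishes on $V_2^+$. Hence $\xi(x')\xi'(x)\ne0$. Conversely, if $\xi(x')\xi'(x)\neq0$ then the matrix of pairings of $\xi,\xi'$ with $x,x'$ is invertible. In that case $V_2^+=\langle x,x'\rangle$, $V_2^-=\ker\xi\cap\ker\xi'$ is the unique solution of \eqref{=Y}. By \eqref{=pair}, $Y^\circ$ is as stated.

On $Y'$ we have $S_1=S'_1$, and therefore $S_3=S_1+V_2^-=S'_3$. These two equalities say that
\[
a_1=a_2=b_1=b_2=0,\qquad c_1c_2=1,
\]
which defines a copy of $\C^\times$. Over a point of this curve, \eqref{=Y} says that $V_2^+/S_1$ is a complement to $S_3/S_1$ in $V/S_1$, and that $V_2^-$ is a complement to $S_1$ in $S_3$. The two choices are independent, and each forms a bundle of affine planes. \qed

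\subsection{Proof of Lemma \ref{lem:Coh}}\label{subsec:PfCoh}

We have $Y^\circ=\C^6\setminus(D_a\cup D_b)$, where
\[
D_a=\{c_1c_2-a_1a_2=1\},\qquad D_b=\{c_1c_2-b_1b_2=1\}.
\]
Both quadrics are isomorphic to $SL_2(\C)\times\C^2$, whose compactly supported cohomology lies in degrees $7$ and $10$. The exact sequence of a closed subset and the Mayer-Vietoris sequence give
\[
H^6_c(Y^\circ)\cong H^5_c(D_a\cup D_b)\cong H^4_c(D_a\cap D_b).
\]
To compute the last group we use the weights of the mixed Hodge structures on $H^*_c$.

First consider the cone $Z=\{a_1a_2=b_1b_2\}\subset\C^4$. Its open subset $a_1\ne0$ is $\C^\times\times\C^2$, which has no $H^i_c$ for $i\le4$. The complement is $\C\times\{b_1b_2=0\}$. The only non-zero groups of this complement are $H^3_c$, of dimension one and weight $2$, and $H^4_c$, of weight $4$. Hence $H^i_c(Z)=0$ for $i\le2$, the group $H^3_c(Z)$ has dimension one and weight $2$, and $H^4_c(Z)$ is pure of weight $4$.

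Now $D_a\cap D_b=\{a_1a_2=b_1b_2=c_1c_2-1\}$ is the union of
\[
O=\{c_1\ne0\}\cong\C^\times\times Z\qquad\text{and}\qquad O'=\{c_1=0\}\cong\C\times(\C^\times)^2 .
\]
Since $H^3_c(O')=0$, we have an exact sequence
\[
0\to H^4_c(O)\to H^4_c(D_a\cap D_b)\to H^4_c(O')\to H^5_c(O).
\]
By the K\"unneth formula $H^4_c(O)$ has dimension one, $H^4_c(O')$ has dimension one and weight $2$, and
\[
H^5_c(O)=H^1_c(\C^\times)\otimes H^4_c(Z)\ \oplus\ H^2_c(\C^\times)\otimes H^3_c(Z)
\]
is pure of weight $4$. The last arrow therefore vanishes, and $\dim H^4_c(D_a\cap D_b)=2$. \qed

\section{Proof of Theorems \ref{thm:Class}, \ref{thm:Main}}\label{sec:Class}

In this section $G$ has a compact Cartan subgroup. Let $m_0(G)\le m(G)$ be the maximum of the numbers $m(\pi_Q,\sigma)$. By Theorem \ref{thm:Frob}\eqref{it:Sub}, and by taking outer tensor products, we have
\begin{equation}\label{=prod}
m_0(G)\ge1,\qquad m_0(G\times G')\ge m_0(G)\,m_0(G').
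\end{equation}
The center of $G$ acts trivially on $\pi_Q$, and hence on every principal series containing $\pi_Q$. Thus $m_0(G)$ depends only on the adjoint group of $G$.

\subsection{Intersections and $\theta$-stable parabolic subalgebras}\label{subsec:Levi}

An element of $\sqrt{-1}\,\fk_0$ defines a $\theta$-stable decomposition $\fg=\bar\fu+\fl+\fu$, according to the signs of its eigenvalues. Put $\fq=\fl+\fu$. The centralizer $L\subset G$ of this element is connected and has a compact Cartan subgroup.

Let $X_{\fq}$ be the variety of conjugates of $\fq$ and $pr:X\to X_{\fq}$ the projection. The map $\fc\mapsto\fc+\fu$ identifies the flag variety $X_L$ of $\fl$ with $pr^{-1}(\fq)$. Let $Q_L\subset X_L$ be a closed $(L\cap K)_{\C}$-orbit. Then $Q:=K_{\C}\cdot Q_L$ is the orbit of a $\theta$-stable Borel subalgebra, so it is closed.

Let $\fh$ be a Cartan subalgebra of $\fl$. Let $\fb\supset\fh$ be a Borel subalgebra of $\fg$, and let $\fb'_L\supset\fh$ be a Borel subalgebra of $\fl$. Put
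\[
\fb_L=\fb\cap\fl,\qquad \fb'=\fb'_L+\fu,\qquad C_L=N_{\fb_L}\cdot\fb'_L,\qquad C=N_{\fb}\cdot\fb'.
\]

\begin{lemma}\label{lem:Same}
Suppose that
\begin{equation}\label{=trans}
\bar\fu=(\bar\fu\cap\fk)\oplus(\bar\fu\cap\fn_{\fb}).
\end{equation}
Then $Q\cap C=Q_L\cap C_L$, and
\[
\dim Q+\dim C-\dim X=\dim Q_L+\dim C_L-\dim X_L .
\]
\end{lemma}

\begin{proof}
The stabilizer of $\fq$ in $K_{\C}$ is $(L\cap K)_{\C}\exp(\fu\cap\fk)$, and its stabilizer in $N_{\fb}$ is $N_{\fb_L}\exp(\fu\cap\fn_{\fb})$. Since $\exp\fu$ acts trivially on $X_L$, we get $Q\cap X_L=Q_L$ and $C\cap X_L=C_L$.

Thus $Q$, $C$ and $X$ fiber over $K_{\C}\cdot\fq$, $N_{\fb}\cdot\fq$ and $X_{\fq}$ with fibers $Q_L$, $C_L$ and $X_L$. The bases have the dimensions of $\bar\fu\cap\fk$, $\bar\fu\cap\fn_{\fb}$ and $\bar\fu$. By \eqref{=trans} this gives the second assertion.

For the first one it remains to show that $K_{\C}\cdot\fq$ meets $N_{\fb}\cdot\fq$ only in $\fq$. A point of $N_{\fb}\cdot\fq$ has the form $\exp(y)\cdot\fq$ with $y\in\bar\fu\cap\fn_{\fb}$, and every point of $K_{\C}\cdot\fq$ is fixed by $\theta$. The map $y\mapsto\exp(y)\cdot\fq$ is injective on $\bar\fu$ and commutes with $\theta$. For a common point we therefore have $y\in\fk$, and $y=0$ by \eqref{=trans}.
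\end{proof}

\subsection{Transfer of embeddings}

The next result exchanges $\theta$-stable induction for real parabolic induction, in the spirit of the transfer theorem of \cite[Chapter XI]{KV}.

\begin{proposition}\label{prop:Transfer}
Let $L$ be as in \S\ref{subsec:Levi}. Suppose that $L$ is quasi-split, and let $H=T_LA_L$ be a $\theta$-stable maximally split Cartan subgroup of $L$. Let $G_1$ be the centralizer of $A_L$ in $G$. Assume that
\begin{enumerate}[(i)]
\item $H$ is connected;
\item every non-compact simple ideal of the real Lie algebra of $G_1$ is isomorphic to $\mathfrak{sl}_2(\R)$.
\end{enumerate}
Then $m_0(G)\ge m_0(L)$.
\end{proposition}

\begin{proof}
Let $\fb_L\supset\fh$ be the complexified Lie algebra of a minimal parabolic subgroup of $L$. By (i), Theorem \ref{thm:Frob}\eqref{it:Frob} and Proposition \ref{prop:Geom}, we can choose $Q_L$ and $\fb'_L$ so that
\begin{equation}\label{=mL}
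m_0(L)=\dim H^d_c(Q_L\cap C_L),\qquad d=\dim Q_L+\dim C_L-\dim X_L .
\end{equation}

\emph{Step 1: the choice of $\fb$.} The roots of $\fh$ in $\fg_1$ are the imaginary roots. None of them is a root of $\fl$, because $L$ is quasi-split. Choose $h$ in the Lie algebra of $A_L$ that is positive on the roots of $\fn_{\fb_L}$ and non-zero on all non-imaginary roots of $\fg$. It defines a parabolic subgroup $P_1=G_1N_1$.

Let $\fc\supset\fh$ be the following Borel subalgebra of $\fg_1$. In each compact simple ideal its roots are those lying in $\fu$. In each non-compact simple ideal its root is the one lying in $\bar\fu$. Put $\fb=\fc+\fn_1$. Then $\fb\cap\fl=\fb_L$.

We check \eqref{=trans} separately on each $\theta$-orbit of roots of $\bar\fu$. A compact imaginary root space of $\bar\fu$ lies in $\fk$ and not in $\fn_{\fb}$. A non-compact one lies in $\fn_{\fb}$ and not in $\fk$. Here we used (ii). The remaining roots come in pairs $\{\alpha,\theta\alpha\}$ with opposite signs on $h$, say $\alpha(h)>0$. The plane $\fg^\alpha+\fg^{\theta\alpha}$ meets $\fn_{\fb}$ in $\fg^{\alpha}$, and it meets $\fk$ in a complementary line. This proves \eqref{=trans}.

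Put $\pi=\pi_Q$ and $\mu=\rho(\fb)-\rho(\fb')$. By Lemma \ref{lem:Same}, Proposition \ref{prop:Geom} and \eqref{=mL} we have
\begin{equation}\label{=c}
\dim\Hom_{\fc}(\pi/\fn_1\pi,\C_\mu)=\dim(\pi/\fn_{\fb}\pi)_\mu=m_0(L).
\end{equation}
A non-compact root $\alpha$ of $\fc$ is positive for $\fb$ and negative for $\fb'$. Hence
\begin{equation}\label{=two}
\langle\mu,\alpha^\vee\rangle\ge2 .
\end{equation}

\emph{Step 2: maps to a discrete series of $G_1^0$.} The functionals in \eqref{=c} correspond bijectively to $\fg_1$-maps
\[
\pi/\fn_1\pi\to\Hom_{\fc}(U(\fg_1),\C_\mu).
\]
The source is spanned by $T_L$-weight vectors, and $\fa_L$ acts on the target by scalars. So the image of such a map lies in the dual Verma module of lowest weight $\mu$.

This dual Verma module is the tensor product of a character of the center and dual Verma modules of the simple ideals. The factors that belong to non-compact ideals are irreducible by \eqref{=two}. The compact ideals act locally finitely on the image, hence semisimply. Therefore the image lies in the socle $\delta_0$, which is the irreducible module of lowest weight $\mu$.

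Since $m_0(L)\ge1$, the module $\delta_0$ is a quotient of $\pi/\fn_1\pi$, and so it is a representation of the identity component $G_1^0$. By \eqref{=two} it is a discrete series twisted by a character of $A_L$. We have shown that
\[
\dim\Hom_{G_1^0}(\pi/\fn_1\pi,\delta_0)=m_0(L).
\]

\emph{Step 3: passage to a principal series.} We claim that $\delta:=\Ind_{G_1^0}^{G_1}\delta_0$ is irreducible. It suffices to show that an element $k\in G_1\cap K$ which preserves the class of $\delta_0$ lies in $G_1^0$.

After multiplying $k$ by an element of $G_1^0\cap K$, we may assume that it normalizes $\fh$ and fixes the Harish-Chandra parameter of $\delta_0$. The centralizer of $\fa_L$ in $G_{\C}$ is connected, so $k$ acts on $\fh$ by an element of the Weyl group of $\fg_1$. The parameter is regular, so $k$ centralizes $\fh$. Now $\fh$ contains the element defining $L$. Hence $k\in L$, and therefore $k\in H$. By (i) we have $H\subset G_1^0$, which proves the claim.

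By Frobenius reciprocity for $G_1^0\subset G_1$ and Theorem \ref{thm:Frob}\eqref{it:Frob},
\[
\dim\Hom_G(\pi,\Ind_{P_1}^G\delta)=m_0(L).
\]
By Theorem \ref{thm:Frob}\eqref{it:Sub}, $\delta$ embeds into a principal series of $G_1$. Induction is exact and can be done in stages, so $\Ind_{P_1}^G\delta$ embeds into a principal series $I(\sigma)$ of $G$. Thus $m(\pi,\sigma)\ge m_0(L)$.
\end{proof}

\subsection{Proofs of the theorems}\label{subsec:PfThms}

\begin{proof}[Proof of Theorem \ref{thm:Class}]
We prove the inequalities for $m_0(G)$. We may therefore take for $G$ one of the groups in the following table, with $p\ge q$. The table also defines an integer $s$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}\hline
G&r&s&\text{real Lie algebra of }G_1\\ \hline
U(p,q)&q&r&\mathfrak{gl}_1(\C)^s\times\fu(p-q)\\ \hline
Sp(p,q)&q&r&\mathfrak{gl}_1(\mathbb H)^s\times\mathfrak{sp}(p-q)\\ \hline
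SO^*(2n)&\lfloor n/2\rfloor&r&\mathfrak{gl}_1(\mathbb H)^s\times\fu(1)^{n-2s}\\ \hline
Sp(2n,\R)&n&\lfloor r/2\rfloor&\mathfrak{gl}_2(\R)^s\times\mathfrak{sl}_2(\R)^{n-2s}\\ \hline
SO_0(p,q)&q&\lfloor r/2\rfloor&\mathfrak{gl}_2(\R)^s\times\R^{q-2s}\times\mathfrak{so}(p-q)\\ \hline
\end{array}
\]
In each case the defining module of $G$ has an orthogonal summand obtained from the Hermitian space $\C^{s,s}$ by extension or restriction of scalars. This gives a subgroup $U(s,s)\subset G$. Write $s=4k+j$ with $0\le j\le3$, and decompose $\C^{s,s}$ into $k$ copies of $\C^{4,4}$ and $j$ copies of $\C^{1,1}$.

Consider an element of $\fk_0$ that acts on these copies by generic imaginary scalars and is a generic element of a compact Cartan subalgebra on the orthogonal complement. Its centralizer is
\[
L=U(4,4)^k\times U(1,1)^j\times(\text{a compact torus}).
\]
We make one exception. If $G=SO_0(p,q)$ with $q$ odd, then $p$ is even and the complement has signature $(p-2s,1)$ with $p-2s\ge2$. In this case we let the element vanish on a subspace of signature $(2,1)$, so that $L$ acquires a factor $SO_0(2,1)$ in place of one circle.

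The group $L$ is quasi-split. Its maximally split Cartan subgroup is a product of copies of $\C^\times$, $U(1)$ and $\R_{>0}$, and so it is connected. Each of the $s$ factors $\C^\times$ gives a pair of opposite weights of $A_L$ on the defining module. The weight spaces are complex lines in the first row, quaternionic lines in the next two, and real planes in the last two. The factor $SO_0(2,1)$ gives a pair of real lines. This yields the last column of the table.

Thus Proposition \ref{prop:Transfer} applies. By \eqref{=prod} and Theorem \ref{thm:U44} we get $m_0(G)\ge m_0(L)\ge2^k$, where $k=\lfloor s/4\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Theorem \ref{thm:Class} covers all non-compact classical simple Lie algebras with a compact Cartan subalgebra. For the exceptional ones we have $r\le8$, and the lower bound reduces to \eqref{=prod}. For irreducible $\pi$, the number $m(\pi,\sigma)$ is at most the length of $I(\sigma)$. The upper bound therefore follows from Theorem \ref{thm:Length}.
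\end{proof}

\section{The length of principal series}\label{sec:Length}
\setcounter{lemma}{0}

We use the notation of \S\ref{subsec:Verma}. The main step toward Theorem \ref{thm:Length} is the following statement.

\begin{proposition}\label{prop:Verma}
Let $\fg$ be $\mathfrak{gl}_n$, $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$. Suppose that $\fl=\mathfrak{gl}_1^k\times\fs$, where $\fs$ is a standard subalgebra of the same type and of rank $l=n-k\ge3$. Then the lengths of the modules $\sM(\lambda)$ are bounded by a number that depends only on $k$.
\end{proposition}

We prove it in \S\ref{subsec:PfVerma}, after two lemmas.

\subsection{Multiplicities and branching}

\begin{lemma}\label{lem:Count}
Let $\fg$ and $\fr$ be arbitrary and let $\Omega=\Omega(\lambda)$. Suppose that
\begin{enumerate}[(i)]
\item each row and each column of the matrix $([\sM(\mu):\sL(\nu)])_{\mu,\nu\in\Omega}$ has at most $B$ non-zero entries;
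\item for all $\mu,\eta\in\Omega$ there are at most $c$ roots $\beta\in R(\mu)$ with $\mu^\beta=\eta$.
\end{enumerate}
Then $\sM(\lambda)$ has length at most $B(1+c)^B$.
\end{lemma}

\begin{proof}
Choose a central element $z\in\fl$ that is positive on the roots of $\fv$. Then $\operatorname{Re}\mu^\beta(z)<\operatorname{Re}\mu(z)$ for $\beta\in R(\mu)$. For $\mu\ne\nu$, Theorem \ref{thm:Jan}\eqref{it:Sum} gives
\[
[\sM(\mu):\sL(\nu)]\le\sum_{\beta\in R(\mu)}[\sM(\mu^\beta):\sL(\nu)].
\]
Fix $\nu$. List the weights $\mu_1,\mu_2,\dots$ in $\Omega$ for which $m_j:=[\sM(\mu_j):\sL(\nu)]$ is non-zero, in order of non-decreasing $\operatorname{Re}\mu_j(z)$. The inequality shows that $\mu_1=\nu$, so that $m_1=1$, and that $m_j\le c(m_1+\dots+m_{j-1})$ for $j>1$.

By induction $m_1+\dots+m_j\le(1+c)^{j-1}$. The list has at most $B$ terms, so every entry of the matrix is at most $(1+c)^B$. It remains to sum over the row of $\lambda$.
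\end{proof}

We write weights in the usual coordinates. To treat all types together we put $\|x\|=x$ in type $\mathfrak{gl}$ and $\|x\|=|x|$ in the other types. In type $\mathfrak{gl}$ we consider only real highest weights.

\begin{lemma}\label{lem:Branch}
Let $E$ be the defining module of $\fs$ or its dual. Let $F$ and $F'$ be simple finite dimensional $\fs$-modules with highest weights $a$ and $b$. If $F'$ occurs in $S(E)\otimes F$ then
\[
\|a_i\|\ge\|b_{i+2}\|\quad\text{and}\quad\|b_i\|\ge\|a_{i+2}\|\qquad(1\le i\le l-2).
\]
\end{lemma}

\begin{proof}
Let $\fs'\subset\fs$ be the subalgebra of the same type and of rank $l-1$ that omits the first coordinate. Choose a simple constituent $E'$ of $S(E)$ and a non-zero $\fs$-map $\phi:E'\otimes F\to F'$. The module $E'$ is a symmetric power of $E$ or, in the orthogonal case, its harmonic part. It therefore contains a non-zero $\fs'$-invariant vector $v$, namely a power of the first basis vector.

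The vectors $v'\in E'$ with $\phi(v'\otimes F)=0$ form a proper submodule, which is zero. Hence $\phi(v\otimes\cdot)$ is a non-zero $\fs'$-map $F\to F'$. Let $t$ be the highest weight of a common $\fs'$-constituent. The classical branching rules \cite[\S8.1]{GW}, applied twice in the orthogonal case, give
\[
\|a_i\|\ge\|t_i\|\ge\|a_{i+2}\|,\qquad \|b_i\|\ge\|t_i\|\ge\|b_{i+2}\|
\]
for $i\le l-2$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Verma}}\label{subsec:PfVerma}

For a weight $\mu$ let $\mu'_1,\dots,\mu'_l$ be the coordinates that belong to $\fs$. We call the other $k$ coordinates \emph{outer}. All the $\lambda'_i$ lie in one coset $\Lambda$ of $\Z$. In type $\mathfrak{gl}$ we twist by a character so that $\Lambda=\Z$. In the other types $\Lambda$ is $\Z$ or $\frac12+\Z$.

\emph{Step 1: normalization.} Let $\Pi$ be the set of the $n+1$ smallest non-negative elements of $\Lambda$. We may assume that
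\begin{equation}\label{=norm}
\|\lambda_i\|\in\Pi\quad\text{whenever }\lambda_i\in\Lambda .
\end{equation}
Indeed, this can be achieved by applying to the coordinates that lie in $\Lambda$ a strictly increasing map with values in $\Lambda$, chosen odd in the orthogonal and symplectic types. An integral root that involves one of these coordinates involves only such coordinates, so the signs of all integral roots are preserved. By Theorem \ref{thm:Jan}\eqref{it:Trans} the length does not change.

Let $\mu\in\Omega=\Omega(\lambda)$. By \eqref{=norm}, the numbers $\|\mu'_1\|>\dots>\|\mu'_l\|$ lie in $\Pi$ and omit exactly $k+1$ of its elements. Let $a(\mu)=\mu'-\rho'$ be the highest weight of $F_\mu$ as an $\fs$-module. The coordinates of $\rho'$ decrease by steps of one, and $\rho'_l=0$ in type $\mathfrak{so}_{2n}$. Hence
\[
\|a(\mu)_i\|=a_0+\#\{\text{omitted elements smaller than }\|\mu'_i\|\},\qquad a_0:=\min\Pi-\rho'_l .
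\]
The non-increasing sequence $\|a(\mu)_i\|$ is therefore determined by the $k+1$ numbers
\[
n_j(\mu)=\#\{i\mid\|a(\mu)_i\|\ge a_0+j\},\qquad1\le j\le k+1 .
\]
These numbers determine $\mu'$ up to the sign of its last coordinate. Since $\mu\in W\lambda$, they also determine the outer coordinates up to order and signs. So at most $2^{k+1}k!$ elements of $\Omega$ share the same numbers $n_j$.

\emph{Step 2: condition (i) of Lemma \ref{lem:Count}.} Let $\mu,\nu\in\Omega$ with $[\sM(\mu):\sL(\nu)]\ne0$. Then $F_\nu$ occurs in the $\fs$-module $\sM(\mu)\cong S(\fv^*)\otimes F_\mu$. As an $\fs$-module, $\fv^*$ is a sum of trivial modules and of $k$ modules, each of which is the defining module or its dual. Applying Lemma \ref{lem:Branch} $k$ times we get
\[
\|a(\mu)_i\|\ge\|a(\nu)_{i+2k}\|,\qquad\|a(\nu)_i\|\ge\|a(\mu)_{i+2k}\|\qquad(i+2k\le l).
\]
Hence $|n_j(\mu)-n_j(\nu)|\le2k$ for all $j$. This condition is symmetric in $\mu$ and $\nu$. By Step 1, condition (i) holds with
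\[
B=(4k+1)^{k+1}\,2^{k+1}k! .
\]

\emph{Step 3: condition (ii).} Every root of $\fv$ involves an outer coordinate, and at most $k^2$ of them involve only outer coordinates. Suppose that $\beta$ involves an outer coordinate $i$ and a coordinate $j$ of $\fs$, and that $\mu^\beta=\eta$. The group $W_{\fl}$ fixes the outer coordinates, so $\|\mu_j\|=\|\eta_i\|$. This determines $j$ from $i$, and there are at most two positive roots for a given pair $i,j$. Thus condition (ii) holds with $c=k^2+2k$.

Both $B$ and $c$ depend only on $k$, so the proposition follows from Lemma \ref{lem:Count}. \qed

\subsection{Proof of Theorem \ref{thm:Length}}

By Theorem \ref{thm:Jac}, the length of $I(\sigma)$ is at most the length of $J(I(\sigma))$. The latter is the sum of the lengths of $|W_{\fa}|$ generalized Verma modules induced from $\bar\fp$. Since $W_{\fa}$ is a Weyl group of rank $r$, it is enough to bound the lengths of these modules in terms of $r$.

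First let $\fg_0$ be $\mathfrak{su}(p,r)$, $\mathfrak{so}(p,r)$ or $\mathfrak{sp}(p,r)$ with $p\ge r+6$. In the first case we replace $\mathfrak{sl}_{p+r}$ by $\mathfrak{gl}_{p+r}$, which does not affect lengths. The Levi factor of $\bar\fp$ is then, respectively,
\[
\mathfrak{gl}_1^{2r}\times\mathfrak{gl}_{p-r},\qquad\mathfrak{gl}_1^{r}\times\mathfrak{so}_{p-r},\qquad\mathfrak{gl}_2^{r}\times\mathfrak{sp}_{2(p-r)} .
\]
In the last case our module is a quotient of a generalized Verma module for a smaller parabolic subalgebra, with Levi factor $\mathfrak{gl}_1^{2r}\times\mathfrak{sp}_{2(p-r)}$. In all three cases Proposition \ref{prop:Verma} applies with $k\le2r$.

By the classification of real simple Lie algebras, only finitely many others have real rank $r$. For each of them a generalized Verma module is a quotient of a Verma module. The length of a Verma module is bounded by Lemma \ref{lem:Count}, applied to a Borel subalgebra with $B=|W|$ and with $c$ equal to the number of positive roots. \qed

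\end{document}
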